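# Many-Body Kapitza–Dirac Scattering of One-Dimensional Ultracold Atoms at Arbitrary Repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pulsed standing wave diffracts a single atom in a well-understood way, but controlled results for correlated atoms have been limited to small systems and special limits. We treat $N$ contact-interacting atoms in a one-dimensional harmonic trap, for pulses of finite strength and duration. We prove that, starting from equilibrium, every diffraction population equals its single-atom value up to a constant times the energy per atom divided by the recoil energy. The constant depends only on the pulse. It is independent of the atom number, the strength of the repulsion, the statistics and the temperature, so the bound survives the thermodynamic limit. At fixed $N$ and for either sign of the interaction we obtain the leading correction, which is linear in the kinetic and interaction energies and shows that the order of the bound is optimal. A many-body validity criterion for the sudden approximation follows.

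## I. Introduction

The diffraction of matter by standing light [1] is a standard tool for splitting ultracold gases and calibrating optical lattices [2,3]. Short pulses give the Bessel-function pattern of the Raman–Nath regime, and longer ones require the coupled equations for the diffraction amplitudes. Both descriptions concern a single atom. They are nevertheless applied to strongly correlated samples, where interactions have been seen to slow the diffraction [4].

Existing treatments of interactions each have a restricted range. Reference [4] relies on the Gross–Pitaevskii equation. Impenetrable bosons can be mapped to free fermions [5–8], and Ref. [5] names longer pulses and finite coupling as open problems. The impulse approximation [9] and its corrections from the operator product expansion [10,11] concern linear response. Closest to the present work, Becker, Koutentakis and Schmelcher [12] computed the dynamics of two trapped atoms numerically in the basis of Ref. [13] and charted the accuracy of the sudden approximation. We know of no error estimate that covers finite coupling, a nonperturbative pulse of finite duration and large $N$ together.

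In this work we prove such an estimate. The obstacle is that the pulse deposits an energy of the order of the recoil energy per atom, so the total energy no longer limits the effect of the interaction. We therefore subtract the energy that an isolated atom would have absorbed, but only for atoms that are weakly coupled to their neighbors, and show that the remainder stays small. This adapts the modulated-energy method [14]. Cutting out close encounters is familiar from derivations of mean-field dynamics [15], and our estimate of their weight is of Dyson type [16,17].

Section II introduces the model and the modulated energy. Section III contains the uniform bound, the leading correction and the consequences for the sudden approximation. Section IV gives a summary and an outlook. The technical estimates are proved in Appendices A–C.

## II. Theoretical Framework

We consider $N\ge2$ atoms of mass $m$ in the lattice $U_0(t)\cos^2(kx)$ and set $\hbar=m=2k=1$. The unit of energy is then $8E_R$, with $E_R=\hbar^2k^2/2m$. Up to a constant,

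$$H(t)=H_0+v(t)\sum_j\cos x_j,\qquad H_0=\sum_j\frac{p_j^2+\omega^2x_j^2}{2}+g\sum_{i<j}\delta_{ij},\tag{1}$$

where $v=U_0/16E_R$ and $\delta_{ij}=\delta(x_i-x_j)$. The coupling of Ref. [12] is $g/\sqrt2$. The Hamiltonian is defined through its quadratic form $\mathfrak q$. We use no exchange symmetry, so any statistics and any spin are allowed.

The pulse occupies $0\le t\le\tau$. It starts from zero and is piecewise constant, with jumps $v_l$ at times $t_l$ and total variation $\mathcal V=\sum_l|v_l|$. Throughout, **$C$ denotes constants that depend only on $\tau$ and $\tau\mathcal V$ and are nondecreasing in both.**

Let $T$ and $V$ be the kinetic and trap energies of the state $\Psi(t)$, and put

$$W_j[\psi]=|g|\sum_{i\ne j}\langle\psi,\delta_{ij}\psi\rangle,\qquad W=\tfrac12\sum_jW_j[\Psi],\qquad \varepsilon=\frac{T+V+W}{N}\bigg|_{t=0}.\tag{2}$$

For $g\ge0$, $\varepsilon$ is the initial energy per atom. The uncertainty relation gives $\omega\le2\varepsilon$.

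### A. Single-atom dynamics and observables

Let $w(t,s)$ be the propagator of $h=p^2/2+v(t)\cos x$. The single-atom amplitudes are defined by

$$w(\tau,0)\,e^{iqx}=\sum_nc_n(q)\,e^{i(q+n)x}.$$

We write $c_n=c_n(0)$, and $u(x,t)$ for the solution with $u(x,0)=1$. For periodic functions, $\langle\cdot,\cdot\rangle$ denotes the average over one period.

Let $\gamma(t)$ be the one-body density matrix, averaged over atoms, summed over spin and normalized to one. The population of order $n$ at the end of the pulse is

$$P_n=\operatorname{Tr}\big[\gamma(\tau)\,\mathbb 1(|p-n|<\tfrac12)\big].$$

We approximate the sharp window by

$$f(p)=\Big(\frac{\sin\pi p}{\pi p}\Big)^4\Big(1+\frac{2\pi^2p^2}{3}\Big),\qquad \big|\mathbb 1(|p|<\tfrac12)-f(p)\big|\le C\sin^4\pi p.\tag{3}$$

The inequality holds because $f=1+O(p^4)$ and $f/\sin^4\pi p$ is bounded for $|p|\ge\frac12$. The function $f$ is integrable and entire of exponential type $4\pi$. Its Fourier transform is therefore bounded and supported in $[-4\pi,4\pi]$.

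### B. Superpositions of displacement operators

We use one-body operators of the form

$$a=\sum_{\alpha\in\mathbb Z}\int e^{i\alpha x}e^{i\beta p}\,d\mu_\alpha(\beta),\qquad \|a\|_*=\sum_\alpha\int e^{|\alpha|+|\beta|}\,d|\mu_\alpha|(\beta)<\infty.\tag{4}$$

This norm is submultiplicative and invariant under adjoints. Free evolution for a time $t$ replaces $\beta$ by $\beta+\alpha t$, up to a phase. Summing the Dyson series shows that the interaction-picture propagator has norm at most $\exp(e^{1+\tau}\tau\mathcal V)$. Hence, for $s,t\in[0,\tau]$,

$$\|w(t,s)^\dagger e^{i\alpha x}e^{i\beta p}w(t,s)\|_*\le Ce^{(1+\tau)|\alpha|+|\beta|}.\tag{5}$$

The central example is

$$b(t)=w(t,0)\frac{p^2}2w(t,0)^\dagger-\frac{p^2}2=v(t)\cos x-\sum_{t_l\le t}v_l\,w(t,t_l)\cos x\;w(t,t_l)^\dagger .$$

The second form holds because $h$ is conserved between jumps. It follows that

$$b(0)=0,\qquad b\ge-\frac{p^2}2,\qquad\|b\|_*\le C\mathcal V,\qquad \dot b+i[h,b]=-\frac v2\{p,\sin x\}.\tag{6}$$

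### C. Close encounters

Let $M=\lceil1/|g|\rceil$ and $\kappa_{ij}=e^{-|x_i-x_j|}/M$. Let $s_j$ be the sum of the $M$ largest $\kappa_{ij}$ with $i\ne j$, or of all of them if there are fewer. For $g=0$ put $s_j=0$. Define

$$\zeta_j=\sqrt{s_j},\qquad\chi_j=\max(1-3s_j,0).$$

At strong coupling $M=1$, and $\chi_j$ selects atoms without a close neighbor. At weak coupling it tolerates of order $1/|g|$ neighbors.

The function $s_j\le1$ is a maximum of finitely many Lipschitz functions. We therefore have, almost everywhere,

$$s_j\le1-\chi_j^2\le6s_j,\qquad |\partial_j\chi_j|\le\min(3s_j,1),\tag{7}$$

$$\sum_{i\neq j}|\partial_i\chi_j|\le3s_j,\qquad|\partial_i\chi_j|\le3\kappa_{ij}\,\mathbb 1(s_j\le\tfrac13)\quad(i\ne j).\tag{8}$$

Shifting $x_j$ by $\beta$ changes $s_j$ and $\kappa_{ij}$ by a factor of at most $e^{|\beta|}$. For $\varrho=\zeta_j$ or $\varrho=\sqrt{\kappa_{ij}}$, and with $a_j$ acting on atom $j$, this gives

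$$\|\varrho a_j\psi\|\le\|a\|_*\|\varrho\psi\|,\qquad\|\varrho\,\partial_ja_j\psi\|\le\|a\|_*\big(\|\varrho\,\partial_j\psi\|+\|\varrho\psi\|\big).\tag{9}$$

Finally, we set $\varphi_j=\chi_j\Psi$ and

$$Z_0=\sum_j\|\zeta_j\Psi\|^2,\qquad Z_1=\sum_j\|\zeta_j\partial_j\Psi\|^2,\qquad Y=V+W+Z_0+Z_1 .$$

The following two lemmas are proved in Appendices A and B.

**Lemma 1.**

(i) $Z_0\le16(T+W)$.

(ii) For every configuration and every $i$, $\sum_{j\ne i}\kappa_{ij}\mathbb 1(s_j\le\frac13)\le4s_i$.

(iii) Let $|g|\le1$. If $\psi$ vanishes where $s_j>\frac13$, or if $N-1\le M$, then

$$W_j[\psi]\le3\|\zeta_j\psi\|^2+6\|\zeta_j\psi\|\,\|\zeta_j\partial_j\psi\|.$$

**Lemma 2.** Let $a(t)$ be self-adjoint and of the form (4), with $\dot a+i[h,a]=r$. If $\Psi(0)$ lies in the domain of $H_0$, then

$$\Big|\frac d{dt}\sum_j\langle\varphi_j,a_j\varphi_j\rangle-\sum_j\langle\varphi_j,r_j\varphi_j\rangle\Big|\le C\|a\|_*\,(Y+N\omega^2).\tag{10}$$

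### D. Modulated energy

The kinetic energy grows to order $N$ during the pulse, but it does not appear on the right of Eq. (10). The next lemma shows that what does appear stays small.

**Lemma 3.** If $g\ge-1/(N-1)$ and $\varepsilon\le\frac12$, then $Y(t)\le CN\varepsilon$ for $0\le t\le\tau$.

*Proof.* By density we may take $\Psi(0)$ in the domain of $H_0$. Define

$$\mathcal M(t)=\langle H_0\rangle+\sum_j\langle\varphi_j,b_j\varphi_j\rangle+100\sum_j\big(1-\|\varphi_j\|^2\big).\tag{11}$$

*Lower bound.* Equation (6) gives $\langle\varphi_j,b_j\varphi_j\rangle\ge-\frac12\|\partial_j\varphi_j\|^2$. Expanding $\partial_j(\chi_j\Psi)$ and using Eq. (7),

$$T-\tfrac12\sum_j\|\partial_j\varphi_j\|^2\ge\tfrac12Z_1-3\sqrt{Z_0Z_1}-\tfrac32Z_0\ge\tfrac14Z_1-11Z_0 .$$

The last term of Eq. (11) is at least $100Z_0$. For $g\ge0$ the interaction energy is $W$. For $g<0$ it is $W-2W$, and since $N-1\le M$, Lemma 1(iii) gives

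$$2W\le3Z_0+6\sqrt{Z_0Z_1}\le\tfrac18Z_1+75Z_0.$$

In both cases $\mathcal M\ge Y/8$.

*Growth.* Let $\mathcal J_j=\operatorname{Im}(\bar\Psi\,\partial_j\Psi)$. The power supplied by the lattice is

$$\frac{d\langle H_0\rangle}{dt}=v\sum_j\int\sin x_j\,\mathcal J_j.$$

Apply Lemma 2 to $a=b-100$. By Eq. (6), its $r$ term equals $-v\sum_j\int\chi_j^2\sin x_j\,\mathcal J_j$. The two expressions cancel up to

$$\Big|v\sum_j\int(1-\chi_j^2)\sin x_j\,\mathcal J_j\Big|\le6\mathcal V\sqrt{Z_0Z_1}.$$

Hence $\dot{\mathcal M}\le C(1+\mathcal V)(\mathcal M+N\omega^2)$ between the jumps of $v$. At the jumps $\mathcal M$ is continuous.

*Initial value.* Since $b(0)=0$, Eq. (7) and Lemma 1(i) give $\mathcal M(0)\le N\varepsilon+600Z_0\le CN\varepsilon$. Also $\omega^2\le2\varepsilon$. Gronwall's inequality completes the proof. ∎

## III. Results

We call a mixture of real eigenfunctions of $H_0$ an *equilibrium state*. This includes nondegenerate ground states and all Gibbs states.

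**Theorem 1.** Let $N\ge2$ and $g\ge-1/(N-1)$, and write $w=w(\tau,0)$.

(a) For every initial state, every integer $\alpha$ and every real $\beta$,

$$\Big|\operatorname{Tr}\big[\big(\gamma(\tau)-w\gamma(0)w^\dagger\big)e^{i\alpha x}e^{i\beta p}\big]\Big|\le Ce^{(1+\tau)|\alpha|+|\beta|}\,\varepsilon.\tag{12}$$

(b) For every equilibrium state and every order $n$,

$$\boxed{\;\big|P_n-|c_n|^2\big|\le C\varepsilon\;}\tag{13}$$

For the ground state of bosons, or of two fermions in a singlet, Eq. (13) holds for every real $g$.

*Proof.* The bounds are linear in $\varepsilon$, so pure states suffice. They are trivial for $\varepsilon>\frac12$.

(a) Let $O$ be the Hermitian or anti-Hermitian part of $e^{i\alpha x}e^{i\beta p}$, the latter divided by $i$. Put $a(t)=w(\tau,t)^\dagger Ow(\tau,t)$, so that $r=0$. By Lemmas 2 and 3, the sum $\sum_j\langle\varphi_j,a_j\varphi_j\rangle$ changes by at most $CN\varepsilon\sup_t\|a\|_*$ during the pulse.

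To remove the cutoffs, write $a-\chi a\chi=(1-\chi)a+\chi a(1-\chi)$ and note that $1-\chi_j\le3s_j$. By Eq. (9), the removal costs at most $6\|a\|_*Z_0$ at each end of the pulse. Equation (5) now gives Eq. (12).

(b) Take $O=f(p-n)$ or $O=\sin^4\pi p$. Both are superpositions of $e^{i\beta p}$ with $|\beta|\le4\pi$, and their total weight does not depend on $n$. Let $\mu_\alpha$ be the measures that represent $w^\dagger Ow$ in Eq. (4). Part (a) yields

$$\operatorname{Tr}\gamma(\tau)O=\sum_\alpha\int\Gamma_\alpha(\beta)\,d\mu_\alpha(\beta)+O(\varepsilon),\qquad \Gamma_\alpha(\beta)=\operatorname{Tr}\gamma(0)e^{i\alpha x}e^{i\beta p}.\tag{14}$$

Let $\hat\rho(\alpha)=\Gamma_\alpha(0)$. Let $D_\beta(x)$ be the squared norm, in the remaining variables, of $\Psi|_{x_j=x+\beta}-\Psi|_{x_j=x}$ at $t=0$, averaged over $j$. Because $\Psi(0)$ is real,

$$\Gamma_\alpha(\beta)=\frac{1+e^{-i\alpha\beta}}2\hat\rho(\alpha)-\frac12\int e^{i\alpha x}D_\beta\,dx,\qquad\int D_\beta\,dx\le\frac{2\beta^2T}N.\tag{15}$$

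An eigenfunction also obeys the local virial identity $\langle[H_0,\sum_j\{p_j,e^{i\alpha x_j}\}]\rangle=0$. For $\alpha\ne0$ this reads

$$-\frac{N\alpha^2}4\hat\rho(\alpha)=\sum_j\int e^{i\alpha x_j}\Big(|\partial_j\Psi|^2+\frac{i\omega^2x_j}\alpha|\Psi|^2\Big)+g\sum_{i<j}\langle e^{i\alpha x_i}\delta_{ij}\rangle.\tag{16}$$

For nonzero integers $\alpha$ we obtain $|\hat\rho(\alpha)|\le8\varepsilon+4\omega\sqrt{2\varepsilon}\le16\varepsilon$. Up to $O(\varepsilon)$, we may thus replace $\Gamma_\alpha(\beta)$ in Eq. (14) by $\delta_{\alpha0}$, its value for a plane wave at rest. The two choices of $O$ then give $|c_n|^2$ and $0$, and Eq. (3) proves Eq. (13).

It remains to treat the ground state with $g<-1/(N-1)$. A product of Gaussians with $\langle x^2\rangle=4$ shows that its energy per atom is at most $\frac1{32}+2\omega^2-\frac1{8\sqrt\pi}$. If $\omega\le0.1$, this forces $W/N>0.01$. Otherwise $\varepsilon\ge\omega/2>0.05$. In both cases Eq. (13) is trivial. ∎

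Theorem 1 extends to all pulses of bounded variation, since these are $L^1$ limits of step functions with no larger variation.

For repulsive bosons, the fermionized trial state [18] bounds the ground-state energy by $N^2\hbar\omega/2$. In laboratory units,

$$\big|P_n-|c_n|^2\big|\le C\,\frac{N\hbar\omega}{E_R}\qquad\text{for all }g\ge0.$$

The right side stays fixed in the thermodynamic limit, where $N\to\infty$ at fixed $N\omega$. In terms of the central density $\rho_0$ of the fermionized cloud, it is of order $(\rho_0/k)^2$. This is smaller than the estimate $\rho_0/k$ obtained by counting collisions during a recoil time. It also stays small when the mean-field parameter $g\rho_0/E_R$ is arbitrarily large.

### A. Interaction strength dependence

We now identify the term of order $\varepsilon$. Fix $N$, the trap and the coupling in laboratory units, with either sign of $g$, and fix a real eigenfunction $\Psi_0$. Let $\eta=1/(2k\ell)\to0$, where $\ell=\sqrt{\hbar/m\omega}$, while the pulse stays fixed in recoil units. The initial energies per atom,

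$$e_{\rm kin}=\frac TN,\qquad e_{\rm int}=\frac gN\sum_{i<j}\langle\delta_{ij}\rangle,$$

are then proportional to $\eta^2$.

**Theorem 2.** In this limit,

$$P_n=|c_n|^2+A_ne_{\rm kin}+B_ne_{\rm int}+o(\eta^2),\tag{17}$$

with coefficients that depend only on the pulse:

$$A_n=\partial_q^2|c_n(q)|^2\Big|_{q=0},\qquad B_n=-4\operatorname{Im}\Big[c_n\int_0^\tau\big\langle|u|^2u,\;w(t,\tau)e^{inx}\big\rangle\,dt\Big].\tag{18}$$

The proof is given in Appendix C. The term $A_n$ is a Doppler correction. The term $B_n$ is the first-order response of a Gross–Pitaevskii equation in which $g\rho_0$ is replaced by $2e_{\rm int}$, although the state need not be condensed.

For a nondegenerate level $E(g)$, the Hellmann–Feynman and virial theorems give

$$Ne_{\rm int}=gE',\qquad Ne_{\rm kin}=\tfrac12E-\tfrac34gE'.$$

The spectrum therefore fixes the whole correction. For two atoms it is known in closed form [13].

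For a square pulse of fixed area $K=v\tau$ and $\tau\to0$, Appendix C gives

$$A_n=-\frac{\tau^2}{12}K\,\partial_KJ_n^2(K)+O(\tau^3),\qquad B_n=-\frac{\tau^2}{3}K\,\partial_KJ_n^2(K)+O(\tau^3).\tag{19}$$

To this order the gas responds as if the pulse area were changed by

$$\frac{\delta K}K=-\frac{\tau^2}{12}\,(e_{\rm kin}+4e_{\rm int}).\tag{20}$$

Repulsion thus slows the diffraction, as observed in three dimensions [4]. Attraction accelerates it once $4|e_{\rm int}|>e_{\rm kin}$. Since these coefficients do not vanish in general, the first power of $\varepsilon$ in Theorem 1 cannot be improved.

### B. Sudden approximation

For a square pulse, insert $\exp(-ivt\cos x-iv^2t^3/12)$ into the single-atom equation. The residual has norm $|vt|\sqrt{4+v^2t^2}/(4\sqrt2)$. Duhamel's formula then bounds the distance from $u$ at $t=\tau$ by

$$\Theta=\frac{\tau|K|\sqrt{4+K^2}}{8\sqrt2}.$$

Under the hypotheses of Theorem 1(b) we conclude that

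$$|P_n-J_n^2(K)|\le2\Theta+C\varepsilon.\tag{21}$$

Here $\tau\mathcal V=|K|$, so $C$ stays bounded as $\tau\to0$. At a given area, the Bessel pattern is therefore accurate for any $N$ and any repulsion once $\tau$ and $\varepsilon$ are small.

The fidelity $F$ studied in Ref. [12], which compares the exact state with a kick followed by free evolution, is a much stricter test. In the limit of Theorem 2, Appendix C shows that

$$F\to\big|\langle u(\tau),e^{-ip^2\tau/2}e^{-iK\cos x}\rangle\big|^{2N}=1-N\tau^2K^2\Big(\frac1{32}+\frac{K^2}{72}\Big)+O(\tau^3).\tag{22}$$

This limit does not depend on $g$. It decays exponentially with $N$, even where Eq. (21) shows that the populations are accurate.

The same estimate bears on one finding of Ref. [12]. For $k\ell=6$, $U_0=-1000\hbar\omega$ and a duration of $2.5\times10^{-3}/\omega$, the second order is reported there to be empty at all couplings. These parameters correspond to $|K|=1.25$ and $\tau=0.36$, so that $\Theta<0.094$ and $J_2(K)=0.171$.

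At $g=0$, multiply the phase grating above by the oscillator ground state $\psi_0$. This adds $\frac12\tau|K|\,\|p\psi_0\|<0.014$ to the Duhamel bound, while the Gaussian tails contribute less than $10^{-6}$. By parity,

$$\sqrt{2P_2}\ge\sqrt2\,J_2(K)-0.109,\qquad\text{hence}\qquad P_{\pm2}>0.008 .$$

The recoil energy therefore does not block the second order at these parameters.

## IV. Summary and Outlook

We have shown that the Kapitza–Dirac populations of a one-dimensional gas follow the single-atom equations with an error of optimal order, set by the energy per atom over the recoil energy. The bound is uniform in the atom number, from the ideal gas to the impenetrable limit and at any temperature. At fixed $N$, the leading correction is a universal combination of the kinetic and interaction energies.

Several limitations remain. The constant $C$ has not been optimized and grows rapidly with the duration and area of the pulse, so Theorem 1 is not a numerical error bar at moderate $k\ell$. The populations refer to the end of the pulse and exclude later collisions. The remainder in Theorem 2 is not shown to be uniform in $N$, and large attractive Fermi gases at fixed coupling are not covered. Removing the last two restrictions would extend Eq. (17) to a probe of pairing in extended systems.

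## Appendix A: Estimates for close encounters

This appendix proves Lemma 1.

(i) Freeze all coordinates except $x=x_j$, and let $S(x)$ be the set of at most $M$ atoms that contribute to $s_j$. For $i\in S(x)$,

$$|\Psi(x)|^2\le2|\Psi(x_i)|^2+2|x-x_i|\int_{[x,x_i]}|\Psi'(y)|^2dy .$$

Multiply by $\kappa_{ij}$, sum over $S(x)$ and integrate over $x$. The first term gives at most $(4/M)\sum_i|\Psi(x_i)|^2$.

In the second term, $|x-x_i|e^{-|x-x_i|}\le e^{-|x-y|/2}$ for $y$ between $x$ and $x_i$. As $|S(x)|\le M$, this term gives at most $8\int|\Psi'|^2$. Now use $1/M\le|g|$, integrate over the other coordinates and sum over $j$. The result is $Z_0\le8W+16T$.

(ii) Call atom $j$ *sparse* if $s_j\le\frac13$. Since $\frac13<e^{-1}$, a sparse atom has fewer than $M$ others within distance one. Every closed unit interval therefore contains at most $M$ sparse atoms.

Order the distances from $x_i$ to the other sparse atoms as $d_1\le d_2\le\dots$. Then $d_{l+2M}>d_l+1$, and so

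$$\sum_le^{-d_l}\le\frac1{1-e^{-1}}\sum_{l\le2M}e^{-d_l}\le\frac{2Ms_i}{1-e^{-1}}\le4Ms_i .$$

(iii) Integrating the derivative of $(1-|x-y|)|\psi(x)|^2$ on either side of $y$ gives

$$|\psi(y)|^2\le\int_{|x-y|\le1}\big(\tfrac12|\psi|^2+|\psi||\psi'|\big)dx .$$

Let $\nu$ be the number of other atoms within distance one of $x_j$. Setting $y=x_i$ and summing over $i$,

$$W_j[\psi]\le\int|g|\,\nu\,\big(\tfrac12|\psi|^2+|\psi||\partial_j\psi|\big).$$

Under either hypothesis, $\nu\le M$ wherever $\psi\neq0$, and then $\nu\le eMs_j$. For $|g|\le1$ we also have $|g|\le2/M$. Hence $|g|\nu\le6s_j$, and the Cauchy–Schwarz inequality finishes the proof. ∎

## Appendix B: Evolution of cut-off observables

This appendix proves Lemma 2. Fix $j$ and abbreviate $\chi=\chi_j$, $\varphi=\chi\Psi$ and $\xi=a_j\varphi$. Both $\chi$ and $a_j$ preserve the form domain, and $\Psi(t)$ stays in the domain of $H_0$. Between jumps, therefore,

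$$\frac d{dt}\langle\varphi,a_j\varphi\rangle=\langle\varphi,\dot a_j\varphi\rangle-2\operatorname{Im}\mathfrak q(\Psi,\chi\xi).$$

The product rule gives

$$\mathfrak q(\Psi,\chi\xi)=\mathfrak q(\varphi,\xi)+\tfrac12\sum_iR_{ij},\qquad R_{ij}=\langle\partial_i\Psi,(\partial_i\chi)\xi\rangle-\langle(\partial_i\chi)\Psi,\partial_i\xi\rangle .$$

The terms of $\mathfrak q(\varphi,a_j\varphi)$ that do not involve atom $j$ are real. We obtain

$$\frac d{dt}\langle\varphi,a_j\varphi\rangle-\langle\varphi,r_j\varphi\rangle=\frac{i\omega^2}2\langle\varphi,[x_j^2,a_j]\varphi\rangle-2g\sum_{i\ne j}\operatorname{Im}\langle\Psi,\delta_{ij}\chi\xi\rangle-\sum_i\operatorname{Im}R_{ij}.\tag{B1}$$

Equations (7) and (9) give

$$\|\zeta_j\xi\|+\|\zeta_j\partial_j\xi\|+\|\zeta_j\partial_j(\chi\xi)\|\le C\|a\|_*\big(\|\zeta_j\Psi\|+\|\zeta_j\partial_j\Psi\|\big).\tag{B2}$$

We now bound the terms of Eq. (B1), summed over $j$.

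*Trap term.* Since $[x,e^{i\beta p}]=-\beta e^{i\beta p}$, this term is at most $\omega^2\|a\|_*\|x_j\Psi\|$. Its sum is at most $\|a\|_*(V+N\omega^2/2)$.

*Contact term.* If $|g|>1$, then $M=1$ and $\chi$ vanishes at $x_j=x_i$, so the term is zero. If $|g|\le1$, it is at most $2\sqrt{W_j[\Psi]\,W_j[\chi\xi]}$. Lemma 1(iii) applies to $\chi\xi$. Together with Eq. (B2), it bounds the sum by $C\|a\|_*(W+Z_0+Z_1)$.

*The terms $R_{jj}$.* By $|\partial_j\chi|\le3\zeta_j^2$ and Eq. (B2), their sum is at most $C\|a\|_*(Z_0+Z_1)$.

*The terms $R_{ij}$ with $i\ne j$.* Here $\partial_i\xi=a_j(\chi\partial_i\Psi)+a_j((\partial_i\chi)\Psi)$. The second part contributes a real number to $R_{ij}$ and drops out. With $\sigma_{ij}=|\partial_i\chi_j|^{1/2}\le\sqrt{3\kappa_{ij}}$, Eq. (9) gives

$$|\operatorname{Im}R_{ij}|\le\|\sigma_{ij}\partial_i\Psi\|\,\|\sigma_{ij}\xi\|+\sqrt3\,\|a\|_*\|\sigma_{ij}\Psi\|\,\|\sqrt{\kappa_{ij}}\,\chi_j\partial_i\Psi\| .$$

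Apply the Cauchy–Schwarz inequality to the sum over pairs $(i,j)$.

- For the factors containing $\partial_i\Psi$, sum over $j$ first and use Eq. (8) and Lemma 1(ii). Their squares sum to at most $12Z_1$ and $4Z_1$, respectively.
- For the other factors, sum over $i$ first and use Eqs. (8) and (9). Their squares sum to at most $3\|a\|_*^2Z_0$ and $3Z_0$, respectively.

The total is at most $12\|a\|_*\sqrt{Z_0Z_1}$, with no factor of $N$. This proves Eq. (10). ∎

## Appendix C: The limit of large lattice wave number

Constants in this appendix may also depend on $N$ and $\Psi_0$. In recoil units, $g$, $\|\nabla\Psi_0\|$ and $\langle\Psi_0,\delta_{ij}\Psi_0\rangle$ are $O(\eta)$, and $\omega=\eta^2$. Lemma 3 applies once $\eta$ is small. We repeatedly use $\langle\psi,\delta_{ij}\psi\rangle\le\|\psi\|\|\partial_j\psi\|$.

**Factorization.** Let $\mathcal U=\prod_ju(x_j,t)$, which is smooth and bounded by Sect. II B. Put $\Phi=e^{-iEt}\,\mathcal U\Psi_0$, where $E$ is the energy of $\Psi_0$. Multiplication by $\mathcal U$ commutes with the interaction, so

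$$(H-i\partial_t)\Phi=-e^{-iEt}\,\nabla\mathcal U\cdot\nabla\Psi_0 .$$

Duhamel's formula gives $\|\Xi\|=O(\eta)$ for $\Xi=\Psi-\Phi$.

The norm $\|H\Psi\|$ is constant between jumps and changes by a bounded amount at each jump, and $\|H\Phi\|$ is bounded. The kinetic energy is form-bounded by $H$, uniformly for small $g$. Hence

$$\|\nabla\Xi\|^2=O\big(\|\Xi\|\|H\Xi\|+\|\Xi\|^2\big)=O(\eta).$$

For any $a$ of the form (4), it follows that $\langle\Xi,\delta_{ij}\Xi\rangle$ and $\langle a_j\Xi,\delta_{ij}a_j\Xi\rangle$ are $O(\eta^{3/2})$.

**Interaction term.** Take $O=f(p-n)$ and $a(t)=w(\tau,t)^\dagger Ow(\tau,t)$, and use Eq. (B1) with $\chi=1$. By Lemma 3 the trap term is $O(\omega\sqrt V)=O(\eta^3)$. Replacing $\Psi$ by $\Phi$ in the contact term costs $O(\eta\cdot\eta^{1/2}\cdot\eta^{3/4})=o(\eta^2)$.

Next we replace $a_j\Phi$ by

$$e^{-iEt}\,\Psi_0\,(au)(x_j)\prod_{l\ne j}u(x_l).$$

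The difference is a superposition of bounded smooth functions times $\Psi_0(x_j+\beta)-\Psi_0(x_j)$. It is $O(\eta)$ in the $H^1$ norm, so this replacement costs $O(\eta^{5/2})$.

In laboratory units, what remains is a fixed integrable function, namely $|\Psi_0|^2$ on the plane $x_i=x_j$, times a rapidly oscillating periodic function. The Riemann–Lebesgue lemma replaces the latter by its mean. Using $\langle u,u\rangle=1$ and dominated convergence in $t$,

$$\operatorname{Tr}\gamma(\tau)O-\operatorname{Tr}\gamma(0)a(0)=-4e_{\rm int}\int_0^\tau\operatorname{Im}\langle|u|^2u,au\rangle\,dt+o(\eta^2).$$

Since $a(t)u(t)=c_nw(t,\tau)e^{inx}$, the right side is $B_ne_{\rm int}+o(\eta^2)$.

**Single-atom term.** In laboratory coordinates, $\eta^{-2}D_\beta$ converges in $L^1$, because difference quotients of $\Psi_0$ converge in $L^2$. Equations (15) and (16) and the Riemann–Lebesgue lemma give

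$$\Gamma_\alpha(\beta)=\delta_{\alpha0}(1-\beta^2e_{\rm kin})+o(\eta^2).$$

The error is dominated by a constant times $(1+\beta^2)\eta^2$, so it can be integrated against $\mu_\alpha$. Evaluating $a(0)$ on a plane wave gives

$$\int e^{i\beta q}d\mu_0(\beta)=\sum_lf(q+l-n)|c_l(q)|^2=|c_n(q)|^2+O(q^4).$$

Therefore $\operatorname{Tr}\gamma(0)a(0)=|c_n|^2+A_ne_{\rm kin}+o(\eta^2)$.

For $O=\sin^4\pi p$ we have $au=0$, and the plane-wave value is $O(q^4)$. The same argument shows that its expectation is $o(\eta^2)$. Equation (3) now proves Theorem 2. ∎

**Short pulses.** At fixed $K$, expansion in the kinetic term gives

$$u(t)=e^{-ivt\cos x}\Big[1-\frac{iv^2t^3}6\sin^2x-\frac{vt^2}4\cos x+O(\tau^2)\Big].\tag{C1}$$

Thus $|u|^2=1-\frac12vt^2\cos x+O(\tau^2)$. In Eq. (18), the constant part of $|u|^2$ contributes a real number and drops out. To leading order, the remaining part contributes $i(K\tau^2/6)\,c_n\partial_K\bar c_n$ inside the bracket, with $|c_n|=|J_n(K)|$. This gives $B_n$ in Eq. (19).

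To find $A_n$, pass to the frame moving with velocity $q$. The potential becomes $v\cos[x+q(t-\tau/2)]$, after a shift of the origin. Its term linear in $q$ has zero time average and does not contribute at order $\tau^2$. Its quadratic term multiplies $K$ by $1-q^2\tau^2/24$, which gives $A_n$.

**Fidelity.** The factorization argument also applies to the kicked state, with $u$ replaced by $e^{-ip^2t/2}e^{-iK\cos x}$. The Riemann–Lebesgue lemma then gives the limit in Eq. (22). By Eq. (C1), the two single-atom states differ at first order by the factor

$$1-i\tau\Big(\frac{K^2}3\sin^2x-\frac{iK}4\cos x\Big).$$

The variance of the bracket over one period is $K^4/72+K^2/32$, which gives the expansion in Eq. (22).
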